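\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cS{{\mathcal S}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Stability from one spectrum]{Uniform H\"older stability of the inverse
spectral problem in a ball from finitely many eigenvalues}
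\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a radial potential in a ball of dimension $d\ge2$ is recovered
with H\"older stability from finitely many inexact Dirichlet eigenvalues. No
angular momenta, norming constants or boundary data are given, and the
competing potential need not be radial. The estimate is uniform on bounded
subsets of $L_p$, $p>\max\{2,d/2\}$, and persists when the competing domain is
an unknown convex body. For smooth potentials we find the optimal H\"older
exponents up to an arbitrarily small loss: they are $1$ for a radial competitor
and $\frac12$ for a general one.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stability of recovering a potential from
eigenvalues alone in more than one dimension. The direct problem is
\begin{equation}\label{eq:direct}
   -\Delta u+qu=\la u\quad\text{in }B,\qquad u|_{\partial B}=0,
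\end{equation}
where $B$ is the unit ball of $\bR^d$ and $q$ is real-valued and possibly
unbounded. Its eigenvalues, repeated according to multiplicity, are denoted by
$\la_1(q)\le\la_2(q)\le\dots$.

For $d=1$ and an even $q$, these eigenvalues belong alternately to the
Neumann--Dirichlet and the Dirichlet problem on $(0,1)$. Recovering an even
potential from the spectrum of~\eqref{eq:direct} is thus Borg's problem of two
spectra~\cite{Bo}. Its stability is well understood. The following result is
due to Savchuk and Shkalikov~\cite{SS} for $s>0$ and to Hryniv~\cite{Hr} in
the whole range.

\begin{theoremA}
Let $s\in[0,1]$. Consider a set of pairs of spectra, bounded below by~$1$, that
is bounded in the weighted $\ell_2$-metric corresponding to $W_2^{s-1}$ and in
which the square roots of neighbouring eigenvalues are uniformly separated. On
this set the potential $q\in W_2^{s-1}(0,1)$ is a Lipschitz function of the two
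spectra.
\end{theoremA}

One-dimensional estimates that use only finitely many eigenvalues are also
known, see~\cite{MW}. Both potentials being compared must be even, since an
even potential lies in an infinite-dimensional isospectral family~\cite{PT}.

For $d\ge2$ and a radial $q$, the spectrum is the union of the spectra of
infinitely many singular Sturm--Liouville operators, one for each angular
momentum. Carlson and Shubin~\cite{CS}, Rundell and Sacks~\cite{RS}, and Gobin,
Gr\'ebert, Helffer and Nicoleau~\cite{GGHN} studied uniqueness when some of
these spectra are given separately. For general potentials, Alessandrini and
Sylvester~\cite{AS} proved H\"older stability when the normal derivatives of
the eigenfunctions are also given. Among the results that use unlabelled
eigenvalues only, the closest to our setting are those of Datchev, Hezari and
Ventura~\cite{DHV} and of de~Hoop, Ilmavirta and Katsnelson~\cite{HIK}. The
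former determine a monotone radial potential in $\bR^d$ from a semiclassical
family of spectra. The latter exclude isospectral deformations of radial wave
speeds under non-degeneracy assumptions.

None of these works gives an analogue of Theorem~A for $d\ge2$, and there are
two obstacles to one. First, the individual spectra no longer interlace. They
are interleaved in an irregular way, and noise destroys the multiplicities that
might identify them. Second, the usual substitute for labels, the singularities
of the wave trace, depends on infinitely high eigenvalues. With finitely many
eigenvalues one must separate periodic billiard orbits of nearly equal length.
These lengths are algebraic numbers of growing degree, for which Liouville's
inequality gives no polynomial separation.

Our aim is to show that the problem is nevertheless H\"older stable. If $q_1$
is radial, $q_2$ is arbitrary, both lie in a fixed ball of $L_p$, and their
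first $N$ eigenvalues differ by at most $\delta$, then
\[
   \|q_1-q_2\|_{W_2^{-1}}\le C(\delta+N^{-1})^\theta
\]
(Theorem~\ref{thm:main}). The Coulomb potential in $\bR^3$ is admitted. For
smooth potentials we determine the best exponents up to an arbitrarily small
loss (Theorem~\ref{thm:smooth}), and we also allow the second domain to be
unknown (Theorem~\ref{thm:domain}). We know of no earlier stability estimate
for this problem. In two respects the result is weaker than Theorem~A: the
constant $C$ depends on an a priori bound for the potentials, and for rough
potentials the exponent $\theta$ is not explicit.

The idea of reading integrals over periodic orbits from the spectrum is
classical, see~\cite{GM,ERT}; its combination with the Abel transform appears
in~\cite{HIK}. Poisson summation in the quantum numbers is the method of Berry
and Tabor~\cite{BT}. We add two ingredients. One is a trace formula for
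$L_p$-potentials with a power saving, uniform over long orbits. The other is
polynomial separation of sufficiently many orbit lengths, which we deduce from
Habegger's theorem~\cite{Ha} on rational points near transcendental sets. The
non-radial part of the potential is then controlled by a quantitative form of
Klein's convexity inequality.

Section~\ref{sec:pre} contains the main results. In Section~\ref{sec:tr} we
linearize traces, in Section~\ref{sec:len} we separate lengths, and in
Section~\ref{sec:formula} we prove the trace formula. The stability estimates
are derived in Section~\ref{sec:rec}, and their optimality is shown in
Section~\ref{sec:opt}. Two appendices collect facts on Bessel functions and the
Abel transform.

\emph{Notations.} We write $\|\cdot\|_r$ for the norm of $L_r$, $H^1$ for
$W_2^1$, and $\|w\|_{-1}$ for the norm in $W_2^{-1}(\bR^d)$ of $w$ extended by
zero. The radial function $\bar w$ is the mean of $w$ over spheres centred at
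the origin. Constants denoted by $C$ or implied in $\lesssim$, $\asymp$ and
$O(\cdot)$ depend only on the fixed parameters $d,p,M$ (and $s$, where it
occurs). The exponents $\theta,c,A,A_0,\dots$ are positive and depend only on
$d$ and $p$.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{The operators}
Fix $d\ge2$, $M\ge1$ and a finite $p>\max\{2,d/2\}$, and put
\[
   p'=\frac p{p-1},\qquad \gamma=\frac12-\frac1p,\qquad \kappa=1-\frac d{2p}.
\]
All potentials are real-valued and satisfy $\|q\|_p\le M$. By the
Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
   \|u\|_{2p'}\lesssim\|u\|_2^\kappa\|u\|_{H^1}^{1-\kappa},
\end{equation}
the form $\int(|\nabla u|^2+q|u|^2)$ on $H^1_0(B)$ becomes equivalent to
$\|u\|_{H^1}^2$ after adding $C\|u\|_2^2$. It defines the self-adjoint operator
$H_q$ of problem~\eqref{eq:direct}, and $|\la_k(q)|\lesssim k^{2/d}$.

The Feynman--Kac formula and the Cauchy--Schwarz inequality give
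$|\re^{-tH_q}u|^2\le(\re^{t(\Delta+2|q|)}1)(\re^{t\Delta}|u|^2)$, where the
semigroups on the right act in~$\bR^d$. For $t\le1$ the first factor is $O(1)$
by Khasminskii's lemma, see~\cite[Sect.~B.1]{Si}. Taking $t=1/E$, we find that
real orthonormal eigenfunctions $e_k$ of $H_q$ satisfy
\begin{equation}\label{eq:spf}
   \sum_{\la_k(q)\le E}e_k(x)^2\lesssim E^{d/2},\qquad E\ge1 .
\end{equation}
In particular, $O(E^{d/2})$ eigenvalues lie below $E$. The same argument
applies in every open set $\Omega$ of diameter at most $M$; there we denote the
Dirichlet eigenvalues by $\la_k(\Omega,q)$.

\subsection{Spectral data}
We compare the first $N$ eigenvalues of two operators through their arithmetic
means:
\begin{equation}\label{eq:delta}
   \delta_N:=\max_{n\le N}\Bigl|\frac1n\sum_{k=1}^n
      \bigl(\la_k(q_1)-\la_k(q_2)\bigr)\Bigr|
   \le\max_{k\le N}|\la_k(q_1)-\la_k(q_2)|.
\end{equation}
The Riesz mean $R_q(t):=\sum_k(t-\la_k(q))_+$ is the maximum over $n\ge0$ of
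$nt-\sum_{k\le n}\la_k(q)$. For $t\le E$ it is attained at some
$n\lesssim E^{d/2}$. Hence
\begin{equation}\label{eq:Riesz}
   |R_{q_1}(t)-R_{q_2}(t)|\lesssim E^{d/2}\delta_N
   \qquad\text{if } t\le E,\ E\ge1,\ N\ge CE^{d/2}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
There are $\theta=\theta(d,p)>0$ and $C=C(d,p,M)$ such that, whenever
$\|q_1\|_p,\|q_2\|_p\le M$ and $N\in\bN$,
\[
   \|\bar q_1-\bar q_2\|_{-1}\le C(\delta_N+N^{-1})^\theta .
\]
If $q_1$ is radial, then also
\[
   \|q_1-q_2\|_{-1}\le C(\delta_N+N^{-1})^\theta .
\]
\end{theorem}

For smoother potentials the estimate holds in the uniform norm, with explicit
exponents.

\begin{theorem}\label{thm:smooth}
For every $\eta\in(0,1)$ there are $s=s(d,\eta)$ and $C=C(d,\eta,M)$ with the
following property. If $q_1$ is radial and $q_1,q_2$ have norms at most $M$ in
$W_2^s(B)$, then for all $N\in\bN$
\[
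   \|q_1-\bar q_2\|_\infty+\|q_1-q_2\|_\infty^2
   \le C\bigl(\delta_N^{1-\eta}+N^{-1/\eta}\bigr).
\]
For neither of the two terms on the left can $1-\eta$ be replaced by a number
greater than $1$, however large $s$ is.
\end{theorem}

Thus the problem is almost Lipschitz stable among radial potentials and almost
$\frac12$-H\"older stable among all potentials. At noise level $\delta$, about
$\delta^{-\eta}$ eigenvalues suffice. For layered media the stability is
Lipschitz, with a constant polynomial in the number of layers.

\begin{corollary}\label{cor:layers}
There is $A=A(d)$ such that, if $|q_1|,|q_2|\le M$ and both potentials are
constant on each shell $(i-1)/n<|x|<i/n$, $1\le i\le n$, then
$\|q_1-q_2\|_\infty\le Cn^A\delta_N$ for $N\ge Cn^A$.
\end{corollary}

Finally, the shape of the second domain can be recovered together with the
potential.

\begin{theorem}\label{thm:domain}
Let $\Omega\subset\bR^d$ be open and convex, with diameter at most $M$ and
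inradius at least $1/M$. Let $q_1\in L_p(B)$ be radial, $q_2\in L_p(\Omega)$,
and $\|q_1\|_p,\|q_2\|_p\le M$. Define $\delta_N$ by~\eqref{eq:delta} with
$\la_k(\Omega,q_2)$ in place of $\la_k(q_2)$. Then, after a translation of
$(\Omega,q_2)$,
\[
   d_H(\Omega,B)+\|q_1-q_2\|_{-1}\le C(\delta_N+N^{-1})^\theta,
\]
where $d_H$ is the Hausdorff distance, $\theta=\theta(d,p)>0$ and
$C=C(d,p,M)$.
\end{theorem}

\section{Linearization of traces}\label{sec:tr}

Put $w=q_2-q_1$. Let $(\mu_k,e_k)$ and $(\la_j,\varphi_j)$ be the eigenvalues
and real orthonormal eigenfunctions of $H_{q_1}$ and $H_{q_2}$ respectively.
For $v\in L_2(B)$ and a function $g$ vanishing near $+\infty$, we write
$\tr vg(H_{q_1})$ for the finite sum $\sum g(\mu_k)(ve_k,e_k)$. If $q_1$ is
radial, then so is $\sum g(\mu_k)e_k^2$, and therefore
\begin{equation}\label{eq:radial}
   \tr vg(H_{q_1})=\tr\bar vg(H_{q_1}).
\end{equation}

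\begin{lemma}\label{lem:tr}
Let $E\ge1$, and let $f\in C^1(\bR)$ have a Lipschitz derivative and vanish on
$[E,\infty)$. Put $\Delta_f=\tr f(H_{q_2})-\tr f(H_{q_1})$. Then
\begin{equation}\label{eq:Klein}
   \Delta_f-\tr wf'(H_{q_1})
   =\sum_{\la_j\ne\mu_k}
     \frac{f(\la_j)-f(\mu_k)-f'(\mu_k)(\la_j-\mu_k)}{(\la_j-\mu_k)^2}\,
     (we_k,\varphi_j)^2 .
\end{equation}
Moreover, for $N\ge CE^{d/2}$ and real $v\in L_2(B)$,
\begin{align}
   |\Delta_f|&\lesssim\|f''\|_\infty E^{1+d/2}\delta_N,\label{eq:t1}\\
   |\Delta_f-\tr wf'(H_{q_1})|&\lesssim\|f''\|_\infty E^{d/2}\|w\|_2^2,
      \label{eq:t2}\\
   |\tr vf'(H_{q_2})-\tr vf'(H_{q_1})|&\lesssim
      \|f''\|_\infty E^{d/2}\|v\|_2\|w\|_2 .\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
The eigenfunctions are bounded by~\eqref{eq:spf}, and
\begin{equation}\label{eq:comm}
   (\la_j-\mu_k)(e_k,\varphi_j)=(we_k,\varphi_j).
\end{equation}
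Multiply $f(\la_j)-f(\mu_k)-f'(\mu_k)(\la_j-\mu_k)$ by $(e_k,\varphi_j)^2$ and
sum over $j$ and~$k$. In each of the three resulting sums one index has a
finite range, and Parseval's identity in the other index
gives~\eqref{eq:Klein}. Estimate~\eqref{eq:t1} follows from~\eqref{eq:Riesz}
and the identity $\tr f(H_q)=\int f''(t)R_q(t)\,dt$.

By~\eqref{eq:spf},
\[
   \sum_{\min\{\la_j,\mu_k\}\le E}(ve_k,\varphi_j)^2
   \le\sum_{\mu_k\le E}\|ve_k\|_2^2+\sum_{\la_j\le E}\|v\varphi_j\|_2^2
   \lesssim E^{d/2}\|v\|_2^2 .
\]
With $v=w$ this proves~\eqref{eq:t2}. The difference in~\eqref{eq:t3} equals
\[
   \sum_{j,k}\bigl(f'(\la_j)-f'(\mu_k)\bigr)(e_k,\varphi_j)(ve_k,\varphi_j),
\]
so that~\eqref{eq:t3} follows from~\eqref{eq:comm}, the same bound, and the
Cauchy--Schwarz inequality.
\end{proof}

\section{Separation of the lengths of periodic orbits}\label{sec:len}

A periodic billiard orbit in $B$ with $k$ reflections and winding number $m$,
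where $1\le m\le k/2$, has length
\[
   L(k,m)=2k\sin\frac{\pi m}k=2\pi m\,S\Bigl(\frac mk\Bigr),
   \qquad S(x):=\frac{\sin\pi x}{\pi x}.
\]
Note that $4m\le L(k,m)\le2k$.

\begin{proposition}\label{pro:len}
There is an absolute constant $A_0$ with the following property. For
$K\in\bN$, call an integer $m\in[1,K/2)$ \emph{good} if
\[
   |L(K,m)-L(k',m')|\ge K^{-A_0}
\]
for all $(k',m')\ne(K,m)$ with $1\le m'\le k'/2$. Then, for all large $K$, each
point of $[0,1]$ is within $O(K^{-1/2})$ of $\cos(\pi m/K)$ for some good $m$.
\end{proposition}

The height of a rational point is the largest modulus of the numerators and
denominators of its coordinates. For $X\subset\bR^n$, let $X^{\rm alg}$ be the
union of the connected semi-algebraic subsets of $X$ of positive dimension. We
need the following case of~\cite[Theorem~2]{Ha}, in which distances refer to
the maximum norm.

\begin{theorem}[Habegger]\label{thm:Ha}
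Let $X$ be the graph of a function that is real analytic near a compact box,
taken over that box, and let $\epsilon>0$. There are $C$ and
$\vartheta\in(0,1]$ such that, for $l\ge1/\vartheta$ and $P\ge1$, at most
$CP^\epsilon$ rational points $z$ of height at most $P$ satisfy both
$\dist(z,X)<P^{-l}$ and $\dist(z,X^{\rm alg})\ge P^{-\vartheta l}$.
\end{theorem}

\begin{lemma}\label{lem:alg}
For $X=\{(x,y,S(x)/S(y)): x,y\in[0,\frac12]\}$, the set $X^{\rm alg}$ lies in
the plane $x=y$.
\end{lemma}

\begin{proof}
Otherwise $X$ contains a non-constant analytic arc $(x(t),y(t),z(t))$ with
$x\ne y$ whose coordinates are algebraic functions of $t$. The functions $x$
and $y$ are not both constant. If just one were constant, $S$ would be an
algebraic function. So neither is constant, and the relation
$y\sin\pi x=zx\sin\pi y$ shows that
$\mathbb C(x,y,\re^{\ri\pi x},\re^{\ri\pi y})$ has transcendence degree at
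most~$2$ over~$\mathbb C$. By Ax's theorem~\cite[Theorem~3]{Ax}, this degree is
at least~$3$ if $x$ and $y$ are linearly independent over $\mathbb Q$ modulo
constants. Hence $y=rx+r_0$ with a rational $r\ne0$.

The function $\sin\pi x/\sin\pi(rx+r_0)$ of $x$ is now both algebraic and
periodic, and so it is constant. Comparing zeros, we get $r=\pm1$ and
$r_0\in\bZ$. Since $x,y\in[0,\frac12]$, this forces $x=y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:len}]
We first keep away from $2\pi\bZ$, where the lengths accumulate. The second
difference of $L(K,m)$ in $m$ equals $-4\sin^2(\pi/2K)L(K,m)$. For $K\ge7$ its
modulus lies between $16K^{-2}$ and $\pi$. Therefore, among any three
consecutive $m\in[1,K/2)$, at least one satisfies
\begin{equation}\label{eq:away}
   \dist\bigl(L(K,m),2\pi\bZ\bigr)\ge4K^{-2}.
\end{equation}

Apply Theorem~\ref{thm:Ha} to the set of Lemma~\ref{lem:alg} with
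$\epsilon=\frac16$, $l=2/\vartheta$ and $P=K^3$, and put $A_0=3l\ge6$. Suppose
that $m$ satisfies~\eqref{eq:away} but is not good, and let $(k',m')$ be a pair
violating the definition. Then $m'\le K$ and
\[
   3K^{-2}\le2\pi m'-L(k',m')\le\frac{\pi^3m'^3}{3k'^2},
\]
so that $k'\le K^3$. Thus $z=(m/K,m'/k',m'/m)$ has height at most $P$, and
\[
   \dist(z,X)\le\frac{|L(K,m)-L(k',m')|}{2\pi mS(m'/k')}<P^{-l}.
\]
If $m/K=m'/k'$, the two lengths would differ by at least $4$. Hence
$|m/K-m'/k'|\ge K^{-4}$, and
$\dist(z,X^{\rm alg})\ge K^{-6}=P^{-\vartheta l}$. It follows that there are
only $O(K^{1/2})$ such $m$. So every block of $CK^{1/2}$ consecutive integers
in $[1,K/2)$ contains a good one.
\end{proof}

\section{A trace formula for rough radial potentials}\label{sec:formula}

For a radial $v\in L_p(B)$ we introduce the Abel transform and its weighted
version,
\begin{equation}\label{eq:Abel}
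   V(b)=\int_b^1\frac{v(r)r\,dr}{\sqrt{r^2-b^2}},\qquad a(b)=b^{d-2}V(b).
\end{equation}
By Lemma~\ref{lem:Abel}, $a$ is $\gamma$-H\"older on $[0,1]$. Fix a non-zero
$\chi\in C_0^\infty(1,2)$ with $\chi\ge0$, and put
$\epsilon_{k,m}=\re^{\pi\ri(md-k/2)}$.

\begin{proposition}\label{pro:formula}
There are $A_1\ge8$ and a complex number $z_0\ne0$ such that the following
holds. Let $K$ be large, let $m_0$ be good, and put
\[
   h=K^{-A_1},\quad\al_0=\frac{\pi m_0}K,\quad T=L(K,m_0),\quad
   g(x)=\chi(hx)\re^{\ri Tx}.
\]
Then, for every radial $v\in L_p(B)$,
\[
   h^{d-1/2}\tr vg(\sqrt{H_0})
   =z_0\epsilon_{K,m_0}\Bigl(\frac{\sin\al_0}K\Bigr)^{1/2}a(\cos\al_0)
    +O\bigl(K^{-2}\|v\|_p\bigr).
\]
\end{proposition}

The proof occupies this section. We assume that $\|v\|_p=1$ and put
$\sigma=\gamma/5$ and $\eps=K^{-5/\gamma}$. The exponent $A_1$ will be fixed at
the end; from the outset it is so large that $\eps\ge h^{1/8}$.

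\subsection{Reduction to a lattice sum}
The eigenvalues of $H_0$ are $j^2$, where $j=j_{\nu,n}$ is the $n$-th positive
zero of $J_\nu$ and $\nu=\ell+d/2-1$, $\ell=0,1,\dots$. The space of spherical
harmonics of degree $\ell$ has dimension $m_\nu\lesssim\nu^{d-2}$ (with
$0^0=1$), and $m_\nu=c_d\nu^{d-2}(1+O(1/\nu))$ with $c_d=2/(d-2)!$. We use the
phase functions $\theta_\nu$ and $\Theta_\nu$ of Appendix~\ref{sec:Bessel}.
Since $\int_0^1J_\nu(jr)^2r\,dr=J_\nu'(j)^2/2=\theta_\nu'(j)/(\pi j)$, we have
\begin{equation}\label{eq:sum}
   \tr vg(\sqrt{H_0})=\sum_{\nu,n}m_\nu g(j)\frac{F_\nu(j)}{\theta'_\nu(j)},
   \qquad F_\nu(x):=\pi x\int_0^1v(r)J_\nu(xr)^2r\,dr .
\end{equation}
By Neumann's formula~\eqref{eq:Neumann},
\begin{equation}\label{eq:FV}
   F_\nu(x)=\int_0^1V(r)\,2xJ_{2\nu}(2xr)\,dr .
\end{equation}
From~\eqref{eq:B1} and Lemma~\ref{lem:Abel}(i) we get, for $x\ge\nu$,
\begin{equation}\label{eq:Fbound}
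   \nu^{d-2}|F_\nu(x)|\lesssim x^{d-2}.
\end{equation}
For $\nu\ge2$ the same bound holds for $F_\nu'$, because
$2J_\nu'=J_{\nu-1}-J_{\nu+1}$.

For $\nu\ge0$ and $y>0$, define $\om>\nu$, $\al\in(0,\pi/2]$ and $b$ by
\begin{equation}\label{eq:coord}
   b=\cos\al=\nu/\om,\qquad \pi y=\Theta_\nu(\om)=\om(\sin\al-\al b).
\end{equation}
To a pair $(\nu,n)$ we attach the values of $\om,\al,b$ at $y=n-\frac14$; then
$n\asymp\om\al^3$. Since $\theta_\nu(j)=\pi(n-\frac12)$, \eqref{eq:B2} gives
$0<\Theta_\nu(j)-\Theta_\nu(\om)\lesssim1/n$. Also $\Theta_\nu'(\om)=\sin\al$,
and $0\le\Theta_\nu''/\Theta_\nu'\le1/(\om\sin^2\al)$ on $[\om,j]$. Together
with~\eqref{eq:B3} this yields
\begin{equation}\label{eq:zeros}
   0<j-\om\lesssim\frac1{n\al}\lesssim\om^{1/3},\qquad
   0\le1-\frac{\sin\al}{\theta'_\nu(j)}\lesssim\frac1n .
\end{equation}
In particular, $j\asymp\om\asymp1/h$ and $\al\asymp(hn)^{1/3}$ whenever
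$g(j)\ne0$ or $g(\om)\ne0$.

Take a non-negative $\rho_*\in C_0^\infty(\frac12,2)$ with
$\sum_{i\in\bZ}\rho_*(2^{-i}x)=1$ for $x>0$, and put
\[
   \rho_i(b)=\rho_*\Bigl(\frac{2^{-i}b}{1-b}\Bigr),\qquad
   I=\{i: h^{3/4}\le2^i\le h^{\sigma-1/2}\},\qquad \zeta=\sum_{i\in I}\rho_i .
\]
Let $\Delta_i$ be the interval where $2^{i-1}\le b/(1-b)\le2^{i+1}$, and let
$b_i=\cos\al_i$ be its left endpoint. On $\Delta_i$ we have $b\asymp b_i$ and
$\al\asymp\al_i$. For a function $U$ on $(0,1)$, set
\[
   \cS(U)=\sum_{\nu,n}\frac{\zeta(b)\nu^{d-2}g(\om)}{\sin\al}
      \int_0^1U(r)\,2\om J_{2\nu}(2\om r)\,dr .
\]

\begin{lemma}\label{lem:red}
$\tr vg(\sqrt{H_0})=c_d\,\cS(V)+O(Kh^{1/2+\sigma-d})$.
\end{lemma}

\begin{proof}
Put $\al_*=h^{1/4-\sigma/2}$. A term of~\eqref{eq:sum} with $\zeta(b)\ne1$ has
$\nu\lesssim h^{-1/4}$ or $\al\lesssim\al_*$. There are $O(h^{-5/4})$ terms of
the first kind. Each is $O(h^{2-d})$ by~\eqref{eq:Fbound}, so that they
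contribute $O(h^{3/4-d})$.

For a term of the second kind, $j\le2\nu$ and
$F_\nu(j)/\theta'_\nu(j)=\int_0^1v\varrho\,dr$, where
$\varrho(r)=\pi jrJ_\nu(jr)^2/\theta'_\nu(j)$ has integral~$1$.
By~\eqref{eq:B1} and~\eqref{eq:zeros}, $\varrho\lesssim r$ on $(0,\frac14)$ and
$\varrho\lesssim\al^{-1}|r-\nu/j|^{-1/2}$ on $(0,1)$. Splitting the integral at
$|r-\nu/j|=\al^2$, we obtain
\[
   \int_0^1\varrho^{p'}dr\lesssim
   \al^{-p'}\int_0^{\al^2}t^{-p'/2}dt+\al^{-2(p'-1)}\int_0^1\varrho\,dr
   \lesssim\al^{2-2p'} .
\]
As $\int_0^1|v|r\,dr\lesssim1$, H\"older's inequality on $(\frac14,1)$ gives
$|\int v\varrho\,dr|\lesssim\al^{-2/p}$. These terms therefore contribute at
most a constant times
\[
   h^{1-d}\sum_{n\lesssim\al_*^3/h}(hn)^{-2/(3p)}
   \lesssim h^{-d}\al_*^{2+2\gamma}\le h^{1/2+\sigma-d}.
\]

We may thus insert the factor $\zeta(b)$ in~\eqref{eq:sum}, after which
$\nu\gtrsim h^{-1/4}$ and $\al\gtrsim\al_*$. Now replace $j$ by $\om$,
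$\theta_\nu'(j)$ by $\sin\al$, and $m_\nu$ by $c_d\nu^{d-2}$. In view
of~\eqref{eq:Fbound}, \eqref{eq:zeros} and $|g'|\lesssim K$, the total error is
at most a constant times
\[
   h^{2-d}\sum_{\nu,n}\frac1\al\Bigl(\frac K{n\al}+\frac1\nu\Bigr)
   \lesssim h^{1-d}\bigl(K\al_*^{-2}+|\log h|\bigr)
   \lesssim Kh^{1/2+\sigma-d}.
\]
By~\eqref{eq:FV}, the resulting sum is $c_d\,\cS(V)$.
\end{proof}

\subsection{Poisson summation}
For a fixed $\chi_1\in C_0^\infty(1,2)$ and a function $\rho$ of $b$, put
\begin{gather*}
   Z_\rho(t,u)=\sum_{\nu,n}\chi_1(h\om)\frac{\rho(b)}{\sin\al}\,
       \re^{\ri(t\om-2\nu u)},\qquad
   G(x)=\int\chi_1(s)s\,\re^{\ri sx}ds,\\
   \psi(b)=\psi_{k,m,u}(b)=2k(\sin\al-\al b)+2(\pi m+u)b .
\end{gather*}
Since $b=\cos\al$, we have
\begin{equation}\label{eq:psi}
   \psi'=2(\pi m+u-k\al),\qquad\psi''=\frac{2k}{\sin\al},\qquad
   \psi=2k\sin\al+b\psi' .
\end{equation}
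The vector field $\cD=(\tan\al-\al)\cot^2\!\al\;\partial_\al$ is smooth on
$[0,\pi/2]$ and vanishes at both ends. Hence $\cD\log b$, $\cD\log(1-b)$ and
$\cD\log\sin\al$ are smooth on $[0,\pi/2]$. In particular, each $\cD^l\rho_i$
is bounded uniformly in $i$.

\begin{lemma}\label{lem:Poisson}
Let $i\in I$, $|u|\le\pi$ and $2\le t\le3K$. Let $\rho$ be smooth and supported
in $\Delta_i$, with $|\cD^l\rho|\le C_lh^{-l/8}$ for all $l\ge0$. Then
\begin{equation}\label{eq:Poisson}
   Z_\rho(t,u)=\frac1{\pi h^2}\sum_{k,m\in\bZ}\epsilon_{k,m}
      \int_0^1\rho(b)\,G\Bigl(\frac{t-\psi(b)}h\Bigr)db,
\end{equation}
and the moduli of the terms with $\max\{|m|,|k|\al_i\}>CK$ add up to $O(1)$.
If, in addition, $\rho$ has total variation $O(1)$, then
\begin{equation}\label{eq:L1}
   \int_2^{3K}|Z_\rho(t,u)|\,dt\lesssim K^2h^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:coord}, $\sin\al\,d\om=\al\,d\nu+\pi\,dy$, and the area element is
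$d\nu\,dy=\pi^{-1}\om\sin\al\,d\om\,db$. So~\eqref{eq:Poisson} is Poisson's
formula for the lattice $(\frac d2+\bZ)\times(-\frac14+\bZ)$ in the
$(\nu,y)$-plane.

In the variables $(\nu,y)$, the $(k,m)$-th integral has amplitude
$\chi_1(h\om)\rho(b)/\sin\al$ and a phase $\Phi$ with
\[
   \partial_\nu\Phi=\frac{t\al}{\sin\al}-2u-2\pi m,\qquad
   \partial_y\Phi=\frac{\pi t}{\sin\al}-2\pi k .
\]
On its support, $\nu,y\gtrsim h^{-1/4}$. Since $\pi y/\nu=\tan\al-\al$, the
operators $y\partial_y$ and $-\nu\partial_\nu$ act on functions of $\al$ as
$\cD$, and they take $\log\om$ to smooth functions of~$\al$. Suppose that
$P=\max\{|m|,|k|\al_i\}>CK$ with $C$ large. We integrate by parts in $\nu$ if
$P=|m|$, and in $y$ otherwise. The corresponding derivative of $\Phi$ has size
$|m|$ or $|k|$ respectively, and each step gains a factor $O(h^{1/8}/P)$.
Sufficiently many steps prove the second assertion.

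For~\eqref{eq:L1}, let first $k\ne0$, and put $\beta=(h|k|/\al_i)^{1/2}$. The
part of $\Delta_i$ where $|\psi'|\le\beta$ is an interval of length
$O(h/\beta)$ by~\eqref{eq:psi}. Its contribution to the integral
in~\eqref{eq:Poisson} has $L_1(dt)$-norm $O(h^2/\beta)$. On the remaining
intervals, at most two in number, we write
\[
   G\Bigl(\frac{t-\psi}h\Bigr)
   =-\frac h{\psi'}\,\partial_b\,G_1\Bigl(\frac{t-\psi}h\Bigr),
\]
where $G_1$ is the Schwartz primitive of $G$, and integrate by parts. As
$\psi'$ is monotone, $\rho/\psi'$ has supremum and variation $O(1/\beta)$
there, and we get $O(h^2/\beta)$ again. If $k=0$, then $\psi'$ is constant and
the norm is $O(h^2)$. This follows in the same way if $|\psi'|\ge1$, and from
$t-\psi\ge t-1\ge1$ otherwise. Summing over $|m|\lesssim K$ and
$|k|\lesssim K/\al_i$ gives~\eqref{eq:L1}.
\end{proof}

\subsection{The rough part}
Extend $a$ to $[-1,1]$ as an even function, and by zero beyond. Using
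Lemma~\ref{lem:Abel}(ii), cutting off and mollifying, we find a smooth $a_\eps$
with
\[
   |a-a_\eps|\lesssim\eps^\gamma,\qquad |a_\eps^{(l)}|\le C_l\,\eps^{-l},
\]
that vanishes for $|b|\ge1-\eps$ and, if $d\ge3$, also for $|b|\le\eps$. Put
$V_\eps=|b|^{2-d}a_\eps$; then $\|V_\eps\|_{C^5}\lesssim\eps^{-d-3}$.

\begin{lemma}\label{lem:rough}
$|\cS(V-V_\eps)|\lesssim\eps^\gamma K^2h^{1/2-d}\log^2h$.
\end{lemma}

\begin{proof}
The set $I$ has $O(|\log h|)$ elements, and we treat each summand $\rho_i$ of
$\zeta$ separately. We have $|V(r)-V_\eps(r)|\lesssim\eps^\gamma r^{2-d}$. For
$r<b_i/2$, \eqref{eq:B1} gives
$|J_{2\nu}(2\om r)|\le(\re/4)^{2\nu}(2r/b_i)^{2\nu}$. Since
$\nu\gtrsim h^{-1/4}$, these $r$ contribute less than any power of $h$.

For $r\ge b_i/2$ we use that $2\nu$ is an integer, so that
\[
   J_{2\nu}(2\om r)=\frac1{2\pi}\int_{-\pi}^\pi
       \re^{\ri(2\om r\sin u-2\nu u)}du .
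\]
With $\chi_1(s)=s^{d-1}\chi(s)$ and $\rho=(b/b_i)^{d-2}\rho_i$, the
contribution of these $r$ is at most a constant times
\[
   \eps^\gamma h^{1-d}\int_{-\pi}^\pi\int_0^1|Z_\rho(T+2r\sin u,u)|\,dr\,du .
\]
Recall that $4\le T\le2K$. The inner integral is $O(K^2h^{-1/2}/|\sin u|)$
by~\eqref{eq:L1}, and it is $O(h^{-2})$ by estimating the sum $Z_\rho$
termwise. Hence the double integral is $O(K^2h^{-1/2}|\log h|)$.
\end{proof}

\subsection{The smooth part}
Now take $\chi_1(s)=s^{d-2}\chi(s)$ and $u=0$. By Lemma~\ref{lem:Weber},
\[
   \cS(V_\eps)=h^{2-d}Z_{\zeta a_\eps}(T,0)+O(h^{2-d}\eps^{-d-3}).
\]
We apply Lemma~\ref{lem:Poisson} to each $\rho_ia_\eps$. This function vanishes
unless $\al_i\gtrsim\eps$, and so
\begin{equation}\label{eq:smooth}
   h^d\cS(V_\eps)=\frac1\pi\sum_{|k|,|m|\le CK/\eps}\epsilon_{k,m}
      \int_0^1\zeta a_\eps\,G\Bigl(\frac{T-\psi}h\Bigr)db+O(h\eps^{-d-3}).
\end{equation}

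Put $\tau=K^{-A_0}$, and suppose that $|T-\psi|<\tau/3$ and $|\psi'|<\tau/3$ at
some $b\in(0,1)$. By~\eqref{eq:psi}, $|T-2k\sin\al|<2\tau/3$ and
$|\pi m-k\al|<\tau/6$. It follows that $k\ge1$, $0\le m\le k/2$ and
$|T-2k\sin(\pi m/k)|<\tau$. As $T\ge4$ and $m_0$ is good, $(k,m)=(K,m_0)$.

For every other pair the integral in~\eqref{eq:smooth} is therefore
$O(h/\tau)$. Indeed, on the at most two intervals where $|\psi'|\ge\tau/3$ we
take $\psi$ as a new variable, and elsewhere we use $|G(x)|\lesssim1/|x|$.

For $(k,m)=(K,m_0)$ and $b_0=\cos\al_0$ we have $\psi(b_0)=T$ and
$\psi'(b_0)=0$. Also $\psi-T\ge(b-b_0)^2$, so that the range $|b-b_0|>h^{2/5}$
contributes $O(h^{3/5})$. Since $b_0$ and $1-b_0$ are $\gtrsim K^{-2}$, in the
remaining range $\zeta=1$ and
\[
   \psi(b)-T=\frac K{\sin\al_0}(b-b_0)^2+O(K^4|b-b_0|^3).
\]
The integral thus equals
\[
   a_\eps(b_0)\Bigl(\frac{h\sin\al_0}K\Bigr)^{1/2}\int_\bR G(-x^2)\,dx
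   +O\bigl(K^4\eps^{-1}h^{3/5}\bigr),
\]
where
$\int_\bR G(-x^2)\,dx=\sqrt\pi\,\re^{-\pi\ri/4}\int\chi(s)s^{d-3/2}ds\ne0$.

Combining this with Lemmas~\ref{lem:red} and~\ref{lem:rough}, we obtain the
formula of Proposition~\ref{pro:formula} with
$z_0=c_d\pi^{-1}\int G(-x^2)\,dx$ and with a remainder of order
\[
   Kh^\sigma+\eps^\gamma K^2\log^2h+K^4\eps^{-d-3}\tau^{-1}h^{1/10}.
\]
Since $\eps^\gamma=K^{-5}$, this is $O(K^{-2})$ once $A_1$ is large enough. The
proposition is proved. \qed

\section{Reconstruction from finitely many eigenvalues}\label{sec:rec}

As before, $w=q_2-q_1$. We prove two estimates with a free parameter $\La$ and
then deduce the main results from them.

\subsection{The spherical means}

\begin{proposition}\label{pro:means}
There is $A$ such that, for $\La\ge1$ and $N\ge C\La^A$,
\[
   \|\bar w\|_{-1}\lesssim\La^A\delta_N+\La^{-1}Q,
\]
where $Q=\|w\|_p$. If $q_1$ is radial, one may also take
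$Q=\|\bar w\|_p+\|w\|_p^2$.
\end{proposition}

\begin{proof}
Let $K,m_0,h,g$ be as in Proposition~\ref{pro:formula}, and put
\begin{equation}\label{eq:f}
   f(\la)=-\int_{\max\{\la,0\}}^\infty g(\sqrt t)\,dt .
\end{equation}
This function vanishes for $\la\ge E=4h^{-2}$, and $\|f''\|_\infty\lesssim Kh$.
For $N\ge Ch^{-d}$, estimates~\eqref{eq:t1} and~\eqref{eq:t2} give
\[
   |\tr wf'(H_{q_1})|\lesssim Kh^{-1-d}\delta_N+Kh^{1-d}\|w\|_2^2 .
\]
We pass from $H_{q_1}$ to $H_0$ by~\eqref{eq:t3} for the pair $(0,q_1)$, and
from $w$ to $\bar w$ by~\eqref{eq:radial}. If $q_1$ is radial, these two steps
can be taken in the opposite order. For either choice of $Q$ we get
\[
   |\tr\bar wg(\sqrt{H_0})|\lesssim Kh^{-1-d}\delta_N+Kh^{1-d}Q .
\]
Let $V$ and $a$ correspond to $v=\bar w$. Since $\sin\al_0\ge2/K$ and
$h\le K^{-8}$, Proposition~\ref{pro:formula} yields
$|a(\cos\al_0)|\lesssim h^{-2}\delta_N+K^{-1}Q$. By Proposition~\ref{pro:len}
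and Lemma~\ref{lem:Abel}(ii),
\[
   \|a\|_\infty\lesssim h^{-2}\delta_N+K^{-\gamma/2}Q .
\]

The integral of $\bar w(x',x_d)$ over $x_d$ is $2V(|x'|)$. Hence the Fourier
transform of $\bar w$ is $O(\|a\|_\infty)$ on the hyperplane $\xi_d=0$. Being
radial, it obeys this bound everywhere. Splitting the frequencies at $|\xi|=R$,
we find
\[
   \|\bar w\|_{-1}\lesssim R^{d/2}\|a\|_\infty+R^{-1}\|\bar w\|_2 .
\]
With $R=K^{\gamma/(2d)}$ this is $O(Kh^{-2}\delta_N+R^{-1}Q)$. It remains to
choose a large integer $K$ with $R\asymp\La$.
\end{proof}

\begin{remark}
The proof gives a reconstruction procedure. One computes
$\tr f(H_q)-\tr f(H_0)$ for each good $m_0$, reads off $a(\cos\al_0)$ for
$v=\bar q$, interpolates, and inverts the truncated Fourier transform. The
procedure tolerates random noise that is not small. Let $N=\lceil Ch^{-d}\rceil$,
and add to the eigenvalues uncorrelated errors of mean zero and variance at
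most~$1$. By Taylor's formula, the expected error in each trace is
$O(N^{1/2}+KhN)=O(Kh^{1-d})$. There are fewer than $K$ traces, so the expected
maximal error in the values of $a$ is still $O(K^{-1})$. Thus $\bar q$ is
recovered with expected $W_2^{-1}$-error $O(N^{-c})$.
\end{remark}

\subsection{The non-radial part}
Let $\|v\|_*$ be the supremum of $|\int vu^2|$ over real $u$ in the unit ball
of $H_0^1(B)$. Convolution of $v$ with a mollifier of radius $\rho\le1$ is
bounded by $C\rho^{-1-d/2}\|v\|_{-1}$. By~\eqref{eq:GN},
$\|u^2(\cdot+y)-u^2\|_{p'}\lesssim|y|^\kappa$. Therefore
\begin{equation}\label{eq:star}
   \|v\|_*\lesssim\rho^{-1-d/2}\|v\|_{-1}+\rho^\kappa\|v\|_p,
   \qquad0<\rho\le1 .
\end{equation}

\begin{proposition}\label{pro:convex}
There is $A$ such that, for radial $q_1$, $\La\ge1$ and $N\ge C\La^A$,
\[
   \|w\|_{-1}^2\lesssim\La^A\bigl(\delta_N+\|\bar w\|_*\bigr)
      +\La^{-1}\|w\|_p^2 .
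\]
\end{proposition}

\begin{proof}
Adding the same constant to $q_1$ and $q_2$, we may assume that
$H_{q_1},H_{q_2}\ge1$ and that their forms are equivalent to $\|u\|_{H^1}^2$.
We apply~\eqref{eq:Klein} to the convex function $f(\la)=(2E-\la)_+^2$, where
$E\ge1$. All the quotients in that formula are non-negative. For $\mu_k\le E$
the quotient equals $1$ if $\la_j\le2E$, and is at least $E/\la_j$ otherwise.
By~\eqref{eq:comm}, $(we_k,\varphi_j)=0$ if $\la_j=\mu_k$.
Using~\eqref{eq:radial} and~\eqref{eq:t1}, we get for $N\ge CE^{d/2}$
\[
   D:=\sum_{\mu_k\le E}\|H_{q_2}^{-1/2}we_k\|_2^2
   \le|\Delta_f|+|\tr\bar wf'(H_{q_1})|
   \lesssim E^{2+d/2}\bigl(\delta_N+\|\bar w\|_*\bigr).
\]

Let $u\in H^1(\bR^d)$ have norm $1$. Choose $\phi\in C_0^\infty(B)$ with
$0\le\phi\le1$, $|\nabla\phi|\lesssim1/\rho$, and $\phi=1$ for $|x|\le1-\rho$.
Let $\Pi$ be the spectral projector of $H_{q_1}$ for $[1,E]$. Then
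\[
   (w,u)=(w\Pi\phi,\phi u)+(w(\phi-\Pi\phi),\phi u)+(w(1-\phi^2),u).
\]
The first term is at most
$D^{1/2}\|\phi\|_2\|H_{q_2}^{1/2}(\phi u)\|_2\lesssim D^{1/2}/\rho$ in modulus.
Next, $\|\phi-\Pi\phi\|_2\lesssim E^{-1/2}/\rho$ and
$\|\phi-\Pi\phi\|_{H^1}\lesssim1/\rho$. By~\eqref{eq:GN}, the second term is
$O(E^{-\kappa/2}\rho^{-1}\|w\|_p)$. The third is $O(\rho^\gamma\|w\|_p)$ by
H\"older's inequality. Taking $\rho=E^{-\kappa/4}$ and then choosing $E$ so
that $\rho^{2\gamma}=\La^{-1}$, we obtain the claim.
\end{proof}

\subsection{Proofs of the stability estimates}
We take one exponent $A\ge1$ for both propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon=\delta_N+N^{-1}$ is small.
Proposition~\ref{pro:means} with $\La=\epsilon^{-1/(A+1)}$ gives the first
estimate. By~\eqref{eq:star}, it follows that
$\delta_N+\|\bar w\|_*\lesssim\epsilon^c$ for some $c\in(0,1]$.
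Proposition~\ref{pro:convex} with $\La=\epsilon^{-c/(A+1)}$ then gives the
second.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:smooth}]
Fix $p=d+1$, and put $z=\|\bar w\|_\infty+\|w\|_\infty^2$. Let $s>d$ and
$l=(s-d)/(d+1)$. Both $w$ and $\bar w$ are bounded in $W_2^s(B)$. We
interpolate $W_2^d(B)\subset L_\infty(B)$ between $W_2^{-1}(B)$ and $W_2^s(B)$,
see~\cite[Sect.~4.3.1]{Tr}, and obtain
\[
   \|v\|_\infty\lesssim\La\|v\|_{-1}+\La^{-l},
   \qquad v\in\{w,\bar w\},\quad\La\ge1 .
\]
Apply Proposition~\ref{pro:convex} with parameter $\La^3$, and the second form
of Proposition~\ref{pro:means} with parameter $\La^{3A+4}$. This gives
\begin{align*}
   z&\lesssim\La^{3A+2}\bigl(\delta_N+\|\bar w\|_\infty\bigr)
       +\La^{-1}z+\La^{-l},\\
   \|\bar w\|_\infty&\lesssim\La^{1+A(3A+4)}\delta_N+\La^{-3A-3}z+\La^{-l}.
\end{align*}
We substitute the second bound into the first. If $\La$ exceeds a constant
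$\La_0$, the term $\La^{-1}z$ can be absorbed, and we arrive at
\[
   z\lesssim\La^{A_2}(\delta_N+\La^{-l})\qquad\text{for }N\ge C\La^{A_2},
\]
where $A_2$ does not depend on $s$. Let $l>A_2$, and take
$\La=\min\{\delta_N^{-1/l},(N/C)^{1/A_2}\}$. Then
\[
   z\lesssim\La^{A_2-l}\lesssim\delta_N^{1-A_2/l}+N^{1-l/A_2};
\]
for $\La\le\La_0$ this holds because $z\lesssim1$. It remains to take $s$
large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layers}]
Testing $w$ against a bump supported in a ball of diameter $1/n$ inside one
shell, we get
\begin{equation}\label{eq:inverse}
   \|w\|_\infty\lesssim n^{1+d/2}\|w\|_{-1}.
\end{equation}
Apply Proposition~\ref{pro:means} with $p=d+1$ and with $\La$ a large multiple
of $n^{1+d/2}$. The term $\La^{-1}\|w\|_p$ is then absorbed by the left-hand
side.
\end{proof}

\subsection{Unknown domain}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
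We may assume that $\delta_N+N^{-1}$ is small. The Riesz mean $R_{\Omega,q}(E)$
is the maximum of $\sum_k\bigl(E-\int(|\nabla u_k|^2+q|u_k|^2)\bigr)$ over
finite $L_2$-orthonormal systems in $H_0^1(\Omega)$. By~\eqref{eq:spf}, it
therefore differs from $R_{\Omega,0}(E)$ by $O(E^{d/2})$. Frank and
Larson~\cite[Theorem~1.2]{FL} proved that, for a convex $\Omega$ of inradius
$r$,
\[
   R_{\Omega,0}(E)=C_1|\Omega|E^{1+d/2}
    -|\partial\Omega|E^{(1+d)/2}\Bigl(C_2+O\bigl((r\sqrt E)^{-1/11}\bigr)\Bigr),
\]
where $C_1,C_2>0$ and the implied constant depend only on $d$. We use these
facts for $\Omega$ and $B$ and compare the Riesz means as in~\eqref{eq:Riesz}.
For $E\ge1$ with $N\ge CE^{d/2}$, this gives
\[
   C_1(|\Omega|-|B|)E^{1/2}-C_2(|\partial\Omega|-|\partial B|)=O(E^{-1/22}).
\]
Taking two values $E$ and $4E$ of order $N^{2/d}$, we see that both differences
are $O(N^{-c})$.

For convex bodies with the assumed bounds, the Hausdorff distance to a suitable
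ball is at most a constant times a positive power of the isoperimetric
deficit~\cite{GS}. Hence, after a translation,
\[
   (1-\rho)B\subset\Omega\subset(1+\rho)B,\qquad\rho=CN^{-c},
\]
with some $c\in(0,1]$ and $C\ge1$.

Extend $q_2$ by zero. For $u\in H_0^1(B)$ and $|t-1|\le\rho$, put
$u_t=t^{-d/2}u(\cdot/t)$. Then $\|u_t-u\|_2\lesssim\rho\|u\|_{H^1}$.
By~\eqref{eq:GN}, the values of the quadratic form at $u_t$ and $u$ differ by
$O(\rho^\kappa\|u\|_{H^1}^2)$. The min--max principle and domain monotonicity
now give
\[
   |\la_k(\Omega,q_2)-\la_k(B,q_2)|\lesssim\rho^\kappa k^{2/d}.
\]
We apply Theorem~\ref{thm:main} to $q_1$ and $q_2|_B$ with
$N'=\lfloor\rho^{-\kappa/2}\rfloor\le N$ eigenvalues. For this pair,
$\delta_{N'}\le\delta_N+O(\rho^{\kappa/2})$. Finally, the part of $q_2$ outside
$B$ has $L_2$-norm $O(\rho^\gamma)$.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

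The pair $q_1=0$, $q_2\equiv t$ has $\delta_N=|t|$ for all $N$. This proves the
last assertion of Theorem~\ref{thm:smooth} for the first term. For the second
term it follows from the next result on letting $N\to\infty$ and then $t\to0$.
The same result shows that, for non-radial competitors, Lipschitz stability
fails in every norm.

\begin{proposition}
$\sup_k|\la_k(tx_1)-\la_k(0)|=O(t^2)$ as $t\to0$.
\end{proposition}

\begin{proof}
Multiplication by $x_1$ changes the angular momentum by $\pm1$. The min--max
principle gives $j_{\nu+1,n}^2\ge j_{\nu,n}^2+2\nu+1$, and
$j_{\nu+2,n}<j_{\nu,n+1}$ by interlacing~\cite[\S15.22]{Wa}. Thus
\[
   j_{\nu,n}^2+1\le j_{\nu+1,n}^2\le j_{\nu,n+1}^2-1 .
\]
Consequently, in a separated eigenbasis $(\mu_k,e_k)$ of $H_0$, we have
$(x_1e_k,e_j)=0$ unless $|\mu_j-\mu_k|\ge1$.

Take $\phi\in L_1(\bR)$ with $\int\phi(s)\re^{\ri s\xi}ds=1/\xi$ for
$|\xi|\ge1$. It exists because $1/\xi$ extends from that set to an element of
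$H^1(\bR)$. The bounded operator
\[
   Y=\int\phi(s)\,\re^{\ri sH_0}x_1\re^{-\ri sH_0}ds
\]
has non-zero matrix entries $(x_1e_k,e_j)/(\mu_j-\mu_k)$. It is therefore
skew-adjoint, preserves the domain of $H_0$, and satisfies $H_0Y-YH_0=x_1$. It
follows that $\re^{tY}(H_0+tx_1)\re^{-tY}-H_0$ is a bounded operator of norm
$O(t^2)$.
\end{proof}

\begin{remark}
The power dependence on $N$ in Theorem~\ref{thm:main} is also unavoidable.
Consider the potentials with $\|q\|_\infty=1$ that are constant on each of
$N+1$ shells of equal width. By the Borsuk--Ulam theorem, one of them satisfies
$\la_k(q)=\la_k(-q)$ for all $k\le N$. On the other hand,
$\|q\|_{-1}\gtrsim N^{-1-d/2}$ by~\eqref{eq:inverse}.
\end{remark}

\appendix

\section{Bessel functions}\label{sec:Bessel}

Let $\nu=0$ or $\nu\ge\frac12$, and let $x>0$. We use Neumann's
formula~\cite[\S5.43]{Wa}
\begin{equation}\label{eq:Neumann}
   J_\nu(x)^2=\frac2\pi\int_0^{\pi/2}J_{2\nu}(2x\cos t)\,dt
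\end{equation}
and the bounds~\cite[\S\S3.31, 8.5, 13.74]{Wa}
\begin{equation}\label{eq:B1}
   J_\nu(x)^2\lesssim|x^2-\nu^2|^{-1/2},\qquad
   |J_\nu(x)|\le\Bigl(\frac{\re x}{2\nu}\Bigr)^\nu\quad(\nu>0).
\end{equation}
The phase $\theta_\nu$ is the continuous argument of $J_\nu+\ri Y_\nu$ with
$\theta_\nu(+0)=-\pi/2$; thus $\theta_\nu'=2/\bigl(\pi x(J_\nu^2+Y_\nu^2)\bigr)$.
For $x>\nu$, put
\[
   \Theta_\nu(x)=\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x
   \asymp\frac{(x^2-\nu^2)^{3/2}}{x^2}.
\]
Then, with absolute constants,
\begin{gather}
   0<\Theta_\nu-\frac\pi4-\theta_\nu\lesssim\frac1{\Theta_\nu},\label{eq:B2}\\
   0\le1-\frac{\Theta_\nu'}{\theta_\nu'}\lesssim\frac1{\Theta_\nu}.\label{eq:B3}
\end{gather}
Estimate~\eqref{eq:B2} is contained in~\cite[Theorem~1.4]{FLPS}. The left
inequality in~\eqref{eq:B3} is the bound
$\sqrt{x^2-\nu^2}\,(J_\nu^2+Y_\nu^2)\le2/\pi$ of~\cite[\S13.74]{Wa}. The right
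one is trivial for $\Theta_\nu\le1$. For $\Theta_\nu\ge1$ it follows from the
Liouville--Green theorem~\cite[Ch.~6, Theorem~2.2]{Ol} for the equation
$y''+(\re^{2s}-\nu^2)y=0$, where $x=\re^s$. Indeed, the variation of the
error-control function on $(x,\infty)$ is at most a constant times
$\int_x^\infty t^3(t^2-\nu^2)^{-5/2}dt\lesssim1/\Theta_\nu(x)$.

\begin{lemma}\label{lem:Weber}
If $U\in C^5(\bR)$ is supported in $[-1,1]$, $x\ge1$ and $0\le\nu\le x$, then
\[
   \int_0^1U(r)\,2xJ_{2\nu}(2xr)\,dr=U(\nu/x)+O\bigl(x^{-2}\|U\|_{C^5}\bigr).
\]
\end{lemma}

\begin{proof}
The Laplace transform of $J_{2\nu}$ is $(\sqrt{1+z^2}-z)^{2\nu}/\sqrt{1+z^2}$,
see~\cite[\S13.2]{Wa}. Let $\Gamma(s)$ be its boundary value at $z=-\ri s$.
Then $|\Gamma(s)|\le|1-s^2|^{-1/2}$, and for $|s|\le\frac12$
\[
   \Gamma(s)=\frac{\re^{2\ri\nu\arcsin s}}{\sqrt{1-s^2}}
   =\re^{2\ri\nu s}+O(s^2+\nu|s|^3).
\]
Write $U(r)=\int\hat U(\xi)\re^{\ri\xi r}d\xi$, where
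$|\hat U(\xi)|\lesssim(1+|\xi|)^{-5}\|U\|_{C^5}$. The integral in the lemma
equals $\int\hat U(\xi)\Gamma\bigl(\xi/(2x)\bigr)d\xi$. The claim follows on
splitting it at $|\xi|=x$.
\end{proof}

\section{The Abel transform}

\begin{lemma}\label{lem:Abel}
Let $v$ be radial with $\|v\|_p\le1$, and let $a$ be given by~\eqref{eq:Abel}.
\begin{itemize}
\item[(i)] For $0<b\le2$, and also for $b=0$ if $d=2$,
\[
   b^{d-2}\int_0^1|v(r)|\,r\,|r^2-b^2|^{-1/2}dr\lesssim1 .
\]
\item[(ii)] The function $a$ has norm $O(1)$ in $C^\gamma[0,1]$. Moreover,
$a(1)=0$, and $a(0)=0$ if $d\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $d-\frac32\ge(d-1)/p$, the function $v_1(r)=r^{d-3/2}v(r)$ is bounded in
$L_p(0,1)$. For $r\ge b/2$, the integrand in (i) multiplied by $b^{d-2}$ is
$O(|v_1(r)|\,|r-b|^{-1/2})$, and H\"older's inequality applies because $p'<2$.
The range $r<b/2$ contributes at most a constant times
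\[
   b^{d-3}\int_0^{b/2}|v|r\,dr\lesssim b^{d-1-d/p}\lesssim1,
\]
where we used that $p>d/2$. This proves (i).

For (ii), write $a(b)=\int_b^1k(b,r)v_1(r)\,dr$ with
\[
   k(b,r)=(b/r)^{d-2}(1+b/r)^{-1/2}(r-b)^{-1/2}.
\]
Then $|k|\le(r-b)^{-1/2}$ and $|\partial_bk|\lesssim(r-b)^{-3/2}$. To estimate
$a(b+t)-a(b)$, we use the first bound for $r<b+2t$ and the second for
$r>b+2t$. H\"older's inequality gives $O(t^{1/p'-1/2})=O(t^\gamma)$ in both
ranges. The values at the endpoints are read off from the formula for $a$.
\end{proof}

\end{document}
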